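\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\real}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\renewcommand{\d}{\,{\rm d}}

\begin{document}

\title[Comparison of vector-valued square functions]{A short proof of the comparison theorem in the vector-valued Littlewood-Paley-Stein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a sectorial operator on $L^2(\real^d)$ whose semigroup has a conservative H\"older kernel with Poisson-type decay, and let $S_{q,L}$ and $G_{q,L}$ be the $q$-variants of its area integral and $g$-function. Hong, Xu and Zhang proved that, for $f$ with values in an arbitrary Banach space, $1\le p<\infty$ and $1<q<\infty$, the norm $\|S_{q,L}(f)\|_p$ is comparable to both $\|S_{q,\sqrt\Delta}(f)\|_p$ and $\|G_{q,L}(f)\|_p$, with constants of order $p^{1/q}$. We give a short self-contained proof, with the same constants.

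All four inequalities follow from one pointwise estimate for a positive operator acting on scalar functions. It treats all $p$ and $q$ at once and needs only H\"older's inequality and the scalar Hardy-Littlewood maximal theorem. No tent spaces, BMO duality, interpolation or vector-valued maximal inequalities are used.
\end{abstract}

\maketitle

\section{Introduction}

The extension of Stein's semigroup theory \cite{SteinTopics} to Banach-valued functions ties one-sided square function estimates to martingale type and cotype; see Xu \cite{Xu1998} and Mart\'inez, Torrea and Xu \cite{MTX}. Xu \cite{Xu2025} found the optimal dependence on $p$ in the cotype inequality for subordinated semigroups, and asked about the type inequality. For a class of semigroups on $\real^d$, Hong, Xu and Zhang \cite{HXZ} showed that the constant in the latter stays bounded as $p\to1$. Their main theorem compares square functions with each other, and it holds in every Banach space. More recent work treats dimension-free Hilbert-valued bounds \cite{LLL} and the reverse inequality for the scalar Poisson $g$-function as $p\to\infty$ \cite{LiWu}. The purpose of this paper is to give a simple proof of the comparison theorem of \cite{HXZ}.

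Let $L$ be a densely defined sectorial operator of type $\alpha<\pi/2$ on $L^2(\real^d)$. We call $L$ \emph{admissible} if $e^{-tL}$ has a kernel $K_t(x,y)$ such that, for some $0<\beta,\gamma\le1$ and $c>0$, and for all $t>0$ and $x,y,h\in\real^d$,
\begin{equation}\label{size}
|K_t(x,y)|\le\frac{c\,t^\beta}{(t+|x-y|)^{d+\beta}},
\end{equation}
\begin{equation}\label{reg}
|K_t(x+h,y)-K_t(x,y)|+|K_t(x,y+h)-K_t(x,y)|\le\frac{c\,|h|^\gamma t^\beta}{(t+|x-y|)^{d+\beta+\gamma}}
\end{equation}
provided $2|h|\le t+|x-y|$, and
\begin{equation}\label{cons}
\int_{\real^d}K_t(x,y)\d x=\int_{\real^d}K_t(x,y)\d y=1.
\end{equation}
These conditions persist when $\beta$ and $\gamma$ are lowered. If $\Delta$ is the nonnegative Laplacian, then $\sqrt\Delta$ is admissible with $\beta=\gamma=1$, its semigroup being given by the Poisson kernel. For a Banach space $X$ and $f\in C_c(\real^d)\otimes X$, set
\begin{align*}
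S_{q,L}(f)(x)&=\Big(\int_0^\infty\!\!\int_{|y-x|<t}\|tLe^{-tL}f(y)\|_X^q\,\frac{{\rm d}y\d t}{t^{d+1}}\Big)^{1/q},\\
G_{q,L}(f)(x)&=\Big(\int_0^\infty\|tLe^{-tL}f(x)\|_X^q\,\frac{{\rm d}t}{t}\Big)^{1/q}.
\end{align*}

The result to be proved is \cite[Theorem 1.1]{HXZ}.

\begin{thm}\label{main}
Let $L$ be admissible, $1\le p<\infty$ and $1<q<\infty$. For every Banach space $X$ and every $f\in C_c(\real^d)\otimes X$,
\begin{gather}
p^{-1/q}\|S_{q,\sqrt\Delta}(f)\|_p\lesssim\|S_{q,L}(f)\|_p\lesssim p^{1/q}\|S_{q,\sqrt\Delta}(f)\|_p,\label{SS}\\
p^{-1/q}\|S_{q,L}(f)\|_p\lesssim\|G_{q,L}(f)\|_p\lesssim p^{1/q}\|S_{q,L}(f)\|_p,\label{SG}
\end{gather}
with implicit constants independent of $p$, $q$, $X$ and $f$. The orders are optimal as $p\to1$: if $X\ne\{0\}$, the best constant in each of the four inequalities is comparable to $1$ for $1\le p\le2$.
\end{thm}

The proof in \cite{HXZ} first develops atomic decomposition, interpolation and duality for vector-valued tent spaces. It then obtains \eqref{SS} through Wilson's intrinsic square functions \cite{Wilson}. For the first half of \eqref{SG} it also builds a duality between Hardy and BMO type spaces, following Mei \cite{Mei}. Several ranges of $p$ are handled separately.

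Our argument is as follows. Each square function above has the form
\begin{equation}\label{defG}
\G u(x)=\Big(\int_0^\infty u(x,t)^q\,\frac{{\rm d}t}{t}\Big)^{1/q}
\end{equation}
for a function $u\ge0$ on $\real^{d+1}_+$. By Calder\'on's formula, any one of these functions is dominated pointwise by $Tu$, where $u$ is any other one, or the same one, and $T$ is an explicit positive operator. After this step $X$ and $L$ play no role. For a function with $u\lesssim Tu$, and with $g=\G u$, we prove that
\begin{equation}\label{idea}
\G(Tu)\lesssim h^{1/q}\,\big(M(g^r)^{1/r}\big)^{1/q'},\qquad\text{where}\quad\int h\phi\lesssim\int g\,M\phi\quad\text{for all }\phi\ge0.
\end{equation}
Here $M$ is the Hardy-Littlewood maximal operator and $r<1$ is fixed. Because $r<1$, the function $M(g^r)^{1/r}$ is controlled uniformly down to $p=1$. The function $h$ satisfies $\|h\|_p\lesssim p\|g\|_p$ and enters with the power $1/q$, which gives the factor $p^{1/q}$.

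Several ingredients are classical. Lemma \ref{ortho} is the usual almost orthogonality estimate (cf.\ \cite{FJ}), and domination by a positive scalar operator already occurs in \cite[Section 4]{HXZ}. Lemma \ref{submean} is a version of the sub-mean value argument of Fefferman and Stein \cite{FS72}, Peetre \cite{Peetre}, and Str\"omberg and Torchinsky \cite{ST}; see also \cite{BPT,Rychkov}. The closest scalar results using that argument are those of Bui and Candy \cite{BC} for Poisson-like convolution kernels and of Duong, Hu and Li \cite{DHL} for self-adjoint operators with Gaussian bounds. The standard method passes through Peetre maximal functions and then invokes the vector-valued maximal inequality of \cite{FS71}. We replace both by \eqref{idea}, and the area integral needs no separate argument. The factorization behind \eqref{idea} is the familiar one of $L^p(L^q)$ through $L^p(L^1)$ and $L^p(L^\infty)$; compare \cite{CV} and the weights in \cite{Mei}. The estimate of $h$ is Stein's duality argument for $g_\lambda^*$ \cite[Chapter IV]{SteinSI}. What we contribute is the combination of these devices into one estimate valid for all exponents. No result of \cite{HXZ} is used.

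Section \ref{Prelim} proves the kernel estimates, Section \ref{Key} the scalar inequality, and Section \ref{Proof} Theorem \ref{main}. Section \ref{Appl} improves a bound of \cite{HXZ} for intrinsic square functions.

\medskip
{\bf Notation:} Banach spaces are complex; real ones are allowed if the kernels are real. Constants implied by $\lesssim$ may depend on $d$ and on the data $\beta$, $\gamma$, $c$, $\sup_t\|tLe^{-tL}\|_{2\to2}$ of the operators involved. They never depend on $p$, $q$, $X$ or $f$. The conjugate exponent of $p$ is $p'$. We use two facts about $M$ \cite[Chapters I and III]{SteinSI}: $\Phi*F\le\|\Phi\|_1MF$ if $F\ge0$ and $\Phi\ge0$ is radially decreasing, and
\begin{equation}\label{HL}
\|MF\|_\lambda\le C_d\,\lambda'\,\|F\|_\lambda,\qquad1<\lambda\le\infty.
\end{equation}

\section{Preliminaries}\label{Prelim}

Throughout this section $L$ is admissible, $P_t=e^{-tL}$ and $Q_t=t\partial_tP_t=-tLe^{-tL}$.

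\subsection{Functional calculus}
Sectoriality implies that $(P_t)$ is a strongly continuous, bounded holomorphic semigroup on $L^2$ \cite[Theorem II.4.6]{EN}. Thus $P_t$ is smooth in $t>0$ in operator norm, and
\begin{equation}\label{analytic}
\sup_{t>0}\|t^nL^nP_t\|_{2\to2}<\infty,\qquad n\ge0.
\end{equation}
For $f\in L^1\cap L^2$ we have Calder\'on's formula
\begin{equation}\label{calderon}
f=\lim_{\e\to0,\ R\to\infty}4\int_\e^RQ_sQ_sf\,\frac{{\rm d}s}{s}\qquad\text{in }L^2.
\end{equation}
Indeed, $4Q_s^2/s=-\partial_sV_s$, where $V_s=(1+2sL)P_{2s}$ is uniformly bounded. As $s\to0$, $V_sf\to f$ for $f$ in the domain of $L$, hence for all $f\in L^2$. As $s\to\infty$, \eqref{analytic} and \eqref{size} give $\|V_sf\|_2\lesssim\|P_sf\|_2\lesssim s^{-d/2}\|f\|_1\to0$.

\subsection{Kernel estimates}
For $\delta>0$ put $\Phi_t^\delta(x)=t^\delta(t+|x|)^{-d-\delta}$. This decreases with $\delta$, and its integral is finite and independent of $t$. Moreover,
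\begin{equation}\label{conv}
\Phi_t^\delta*\Phi_s^\delta\le C_{d,\delta}\,\Phi_t^\delta,\qquad0<s\le t.
\end{equation}
To see this, note that one of $t+|x-\xi|$ and $|\xi|$ is at least $(t+|x|)/2$. So one of the two factors in $\Phi_t^\delta(x-\xi)\Phi_s^\delta(\xi)$ is at most $2^{d+\delta}\Phi_t^\delta(x)$, and we integrate the other.

From now on, $a=\min\{\gamma,\beta/4\}$.

\begin{definition}
A function $\f$ on $\real^d$ is a \emph{molecule at} $(x,t)\in\real^{d+1}_+$ if $\int\f=0$ and, for all $y,y'\in\real^d$,
\[
|\f(y)|\le\Phi_t^{2a}(x-y),\qquad|\f(y)-\f(y')|\le\Big(\frac{|y-y'|}{t}\Big)^a\big(\Phi_t^{2a}(x-y)+\Phi_t^{2a}(x-y')\big).
\]
\end{definition}

Bounds like the following are known (cf.\ \cite[Section 6]{DY}). We include a proof.

\begin{lemma}\label{kernel}
The operator $Q_t$ has a kernel $k_t(x,y)$ that is continuous in $(t,x,y)$. There is a constant $C$ such that $C^{-1}k_t(x,\cdot)$ and $C^{-1}k_t(\cdot,x)$ are molecules at $(x,t)$ for all $(x,t)$.
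\end{lemma}

\begin{proof}
By \eqref{size} and \eqref{reg}, $K_\sigma(x,\cdot)$ and $K_\sigma(\cdot,x)$ depend continuously on $x$ in $L^2$ and have norm $\lesssim\sigma^{-d/2}$. The semigroup law therefore holds for the kernels at every point, and for $t>2\sigma$,
\[
K_t(x,y)=\int K_\sigma(x,\xi)\,\big[P_{t-2\sigma}K_\sigma(\cdot,y)\big](\xi)\d\xi .
\]
So $K_t(x,y)$ is smooth in $t$, and $k_t=t\partial_tK_t$ is jointly continuous. Differentiating $n$ times, then taking $\sigma=t/4$ and using \eqref{analytic}, we get $|\partial_t^nK_t(x,y)|\le C_nt^{-d-n}$.

Fix an integer $n\ge2+2d/\beta$. Taylor's formula and the equivalence of norms on polynomials of degree less than $n$ give $|F'(0)|\lesssim\|F\|_\infty+\|F^{(n)}\|_\infty$ for $F\in C^n[0,1]$. Apply this to $F(\tau)=K_{t+\e t\tau}(x,y)$, with $R=1+|x-y|/t$ and $\e=R^{-\beta/2}$. We obtain
\[
\e|k_t(x,y)|\lesssim t^{-d}(R^{-d-\beta}+\e^n)\le2t^{-d}R^{-d-\beta}.
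\]
Hence $|k_t(x,y)|\lesssim\Phi_t^{\beta/2}(x-y)\le\Phi_t^{2a}(x-y)$.

This bound permits differentiation in $t$ under the integral sign in $P_tf$, in \eqref{cons} and in the semigroup law. It follows that $k_t$ is the kernel of $Q_t$, that it has integral zero in each variable, and that
\[
k_t(x,y)=2\int k_{t/2}(x,\xi)K_{t/2}(\xi,y)\d\xi=2\int K_{t/2}(x,\xi)k_{t/2}(\xi,y)\d\xi.
\]
By \eqref{reg} if $4|y-y'|\le t$, and by \eqref{size} otherwise,
\[
|K_{t/2}(\xi,y)-K_{t/2}(\xi,y')|\lesssim\Big(\frac{|y-y'|}t\Big)^a\big(\Phi_t^{2a}(\xi-y)+\Phi_t^{2a}(\xi-y')\big).
\]
The first formula for $k_t$ and \eqref{conv} now give the required regularity in $y$. The second gives it in $x$ in the same way.
\end{proof}

\begin{lemma}\label{ortho}
If $\f$ and $\psi$ are molecules at $(x,t)$ and $(y,s)$ respectively, then
\[
\Big|\int\f\psi\Big|\lesssim\frac{(st)^{a/2}}{(t+s+|x-y|)^{d+a}}.
\]
\end{lemma}

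\begin{proof}
By symmetry assume $s\le t$. Since $\int\psi=0$ and $|\xi|^a\Phi_s^{2a}(\xi)\le s^a\Phi_s^a(\xi)$,
\begin{align*}
\Big|\int\f\psi\Big|&\le\int|\f(\xi)-\f(y)|\,|\psi(\xi)|\d\xi\\
&\le\Big(\frac st\Big)^a\int\big(\Phi_t^a(x-\xi)+\Phi_t^a(x-y)\big)\Phi_s^a(\xi-y)\d\xi.
\end{align*}
By \eqref{conv}, this is $\lesssim s^a(t+|x-y|)^{-d-a}$, which implies the claim.
\end{proof}

\section{A key positive operator}\label{Key}

This section concerns nonnegative scalar functions only, and its constants depend only on $d$ and on the numbers $b$ and $A$ below. Write $z=(x,t)$ and $w=(y,s)$ for points of $\real^{d+1}_+$, and let ${\rm d}m(w)={\rm d}y\d s/s$. For $b>0$ define
\begin{gather*}
\rho(z,w)=t+s+|x-y|,\qquad N_b(z,w)=\frac{(st)^b}{\rho(z,w)^{d+2b}},\\
T_bu(z)=\int_{\real^{d+1}_+}N_b(z,w)u(w)\d m(w).
\end{gather*}
The kernel $N_b$ is symmetric, and $\int_0^\infty N_b(z,w)\d s/s=C_{d,b}\Phi_t^b(x-y)$ by scaling. So if $F\ge0$ is a function on $\real^d$, regarded as a function on $\real^{d+1}_+$ independent of the last variable, then
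\begin{equation}\label{TM}
T_bF(x,t)=C_{d,b}\,\Phi_t^b*F(x)\lesssim MF(x).
\end{equation}
In particular, $T_b1$ is a finite constant.

\begin{lemma}\label{submean}
Let $u\ge0$ be bounded and measurable, and suppose that $u\le A\,T_bu$ everywhere. Put $r=(d+b/2)/(d+b)\in(\frac12,1)$. Then
\[
(T_bu)^r\le A^{1-r}\,T_{b/2}(u^r).
\]
\end{lemma}

\begin{proof}
Let $U=T_bu$, which is finite. For $w'=(y',s')$ we have
\[
\rho(z,w)\rho(w,w')\ge s\big(t+|x-y|+s'+|y-y'|\big)\ge s\,\rho(z,w'),
\]
and therefore $s^dN_b(z,w)N_b(w,w')\le N_b(z,w')$. Integrating against $u(w')\d m(w')$ gives $s^dN_b(z,w)U(w)\le U(z)$. By the hypothesis,
\[
s^dN_b(z,w)u(w)\le A\,U(z).
\]
Also $s^dN_b=(s/\rho)^{d+b}(t/\rho)^b$, so $(s^dN_b)^r\le s^dN_{b/2}$, because $t\le\rho$ and $r\ge1/2$. Split $s^dN_bu$ into its powers $1-r$ and $r$, apply these two bounds, and cancel $s^d$:
\[
N_b(z,w)u(w)\le(A\,U(z))^{1-r}\,N_{b/2}(z,w)\,u(w)^r.
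\]
Integrate in $w$ and, if $U(z)>0$, divide by $U(z)^{1-r}$.
\end{proof}

Recall the notation $\G$ from \eqref{defG}.

\begin{prop}\label{scalar}
Let $u$ be as in Lemma \ref{submean}. For $1\le p<\infty$ and $1<q<\infty$,
\[
\|\G(T_bu)\|_p\lesssim p^{1/q}\|\G u\|_p.
\]
\end{prop}

\begin{proof}
We may assume $\G u\in L^p$. Let $g:\real^d\to(0,\infty)$ be any function in $L^p$ with $g\ge\G u$ almost everywhere. Write $T=T_{b/2}$ and set
\[
v(y,s)=u(y,s)^qg(y)^{1-q},\qquad h(x)=\int_0^\infty Tv(x,t)\,\frac{{\rm d}t}t.
\]
Then $u=v^{1/q}g^{1/q'}$, and $\int_0^\infty v(y,s)\d s/s\le g(y)$ almost everywhere.

H\"older's inequality gives $T(v^r)\le(T1)^{1-r}(Tv)^r$. Hence, by Lemma \ref{submean}, H\"older's inequality again and \eqref{TM},
\[
(T_bu)^r\lesssim T(u^r)\le T(v^r)^{1/q}\,T(g^r)^{1/q'}\lesssim(Tv)^{r/q}\,M(g^r)^{1/q'}.
\]
The last factor does not depend on $t$. Taking $r$-th roots and then the $L^q({\rm d}t/t)$ norm, we get
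\begin{equation}\label{pointwise}
\G(T_bu)\lesssim h^{1/q}\,\big(M(g^r)^{1/r}\big)^{1/q'}.
\end{equation}

Since $(p/r)'\le1/(1-r)$, \eqref{HL} gives $\|M(g^r)^{1/r}\|_p\lesssim\|g\|_p$. For $\phi\ge0$ in $L^{p'}(\real^d)$, the symmetry of $T$, \eqref{TM} and \eqref{HL} give
\[
\int_{\real^d}h\phi=\int_{\real^{d+1}_+}v\,T\phi\d m\lesssim\int_{\real^d}g\,M\phi\lesssim p\,\|g\|_p\|\phi\|_{p'}.
\]
Thus $\|h\|_p\lesssim p\|g\|_p$. By \eqref{pointwise} and H\"older's inequality, $\|\G(T_bu)\|_p\lesssim p^{1/q}\|g\|_p$. Taking the infimum over $g$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{Proof}

Fix $f\in C_c(\real^d)\otimes X$ and $b=a/2$, so that the bound in Lemma \ref{ortho} is exactly $N_b((x,t),(y,s))$. For an admissible $L$, and for any $u\ge0$ on $\real^{d+1}_+$, put
\[
u_L(x,t)=\|Q_tf(x)\|_X,\qquad\bar u(x,t)=\Big(t^{-d}\int_{|y-x|<t}u(y,t)^q\d y\Big)^{1/q}.
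\]
By Lemma \ref{kernel}, $u_L$ and $\bar u_L$ are bounded and continuous. By definition,
\[
G_{q,L}(f)=\G u_L,\qquad S_{q,L}(f)=\G\bar u_L.
\]

\begin{lemma}\label{dom}
{\rm(i)} If $\f$ is a molecule at $z$, then $\|\int\f f\|_X\lesssim T_bu_L(z)$.

{\rm(ii)} For every measurable $u\ge0$, we have $\overline{T_bu}\lesssim T_bu\lesssim T_b\bar u$.
\end{lemma}

\begin{proof}
(i) Note that $\f\in L^1\cap L^2$. Apply \eqref{calderon} to the finitely many scalar components of $f$. By Fubini's theorem,
\[
\int\f f=\lim_{\e\to0,\ R\to\infty}4\int_\e^R\!\!\int_{\real^d}\Big(\int_{\real^d}\f(\xi)k_s(\xi,y)\d\xi\Big)Q_sf(y)\,\frac{{\rm d}y\d s}s.
\]
By Lemmas \ref{kernel} and \ref{ortho}, the inner integral has modulus $\lesssim N_b(z,(y,s))$. Now take norms in $X$.

(ii) Moving $x$ by less than $t$, or $y$ by less than $s$, changes $\rho(z,w)$ by a factor of at most $2$. It therefore changes $N_b(z,w)$ by a factor of at most $2^{d+2b}$. Moving $x$ gives the first inequality. Moving $y$ gives
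\[
N_b(z,(y,s))\lesssim s^{-d}\int_{|y'-y|<s}N_b(z,(y',s))\d y'.
\]
Hence, by Tonelli's theorem and H\"older's inequality,
\[
T_bu(z)\lesssim\int_{\real^{d+1}_+}N_b(z,(y',s))\Big(s^{-d}\int_{|y-y'|<s}u(y,s)\d y\Big)\frac{{\rm d}y'\d s}{s}\lesssim T_b\bar u(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ and $L'$ be admissible, with the same $\beta$ and $\gamma$, and let $u$ be either $u_L$ or $\bar u_L$. Apply Lemma \ref{dom}(i) to the molecules that Lemma \ref{kernel} provides for $L'$. This gives $u_{L'}\lesssim T_bu_L$, and Lemma \ref{dom}(ii) then yields
\begin{equation}\label{alldom}
u_{L'}+\bar u_{L'}\lesssim T_bu_L\lesssim T_bu.
\end{equation}
The case $L'=L$ shows that $u\lesssim T_bu$. So Proposition \ref{scalar} applies to both choices of $u$, and
\begin{equation}\label{Tbound}
\|\G(T_bu_L)\|_p\lesssim p^{1/q}\min\big\{\|G_{q,L}(f)\|_p,\ \|S_{q,L}(f)\|_p\big\}.
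\end{equation}
Together with \eqref{alldom}, this proves
\begin{equation}\label{general}
\|G_{q,L'}(f)\|_p+\|S_{q,L'}(f)\|_p\lesssim p^{1/q}\min\big\{\|G_{q,L}(f)\|_p,\ \|S_{q,L}(f)\|_p\big\}.
\end{equation}
Taking $L'=L$ gives \eqref{SG}. Taking the pair $L$, $\sqrt\Delta$ in both orders gives \eqref{SS}.

It remains to check optimality. Let $f=\psi\otimes e$, where $\|e\|_X=1$ and $\psi\ne0$ is Lipschitz, compactly supported and of integral zero. After multiplication by a small constant, $\psi$ is a molecule at $(0,1)$. Lemmas \ref{kernel} and \ref{ortho} give $u_L(x,t)\lesssim t^b(1+t+|x|)^{-d-2b}$. So $G_{q,L}(f)(x)\le C_q(1+|x|)^{-d-b}$, which is in $L^p$ for every $p\ge1$. By \eqref{calderon}, $u_L$ does not vanish identically. Thus, by \eqref{general}, all the norms in \eqref{SS} and \eqref{SG} are finite and nonzero for this $f$.

Let $C_1$ and $C_2$ be the best constants in the two directions of either equivalence. Testing on $f$ gives $C_1C_2\ge1$. Since $C_1,C_2\lesssim p^{1/q}$, we conclude that $p^{-1/q}\lesssim C_i\lesssim p^{1/q}$ for $i=1,2$. Both constants are therefore comparable to $1$ for $1\le p\le2$.
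\end{proof}

\section{Applications}\label{Appl}

The proof also covers the two-variable form of Wilson's intrinsic square functions introduced in \cite[Section 4]{HXZ}. Let $\mathcal H_{\gamma,\beta}$ consist of the real functions $\theta(x,y)$ that satisfy the bounds \eqref{size} and \eqref{reg} with $t=c=1$ and have integral zero in each variable. Put
\[
A_{\gamma,\beta}(f)(x,t)=\sup_{\theta\in\mathcal H_{\gamma,\beta}}\Big\|\int t^{-d}\theta(x/t,y/t)f(y)\d y\Big\|_X.
\]
This is a supremum of continuous functions, hence measurable. The intrinsic square functions are $G_{q,\gamma,\beta}(f)=\G\big(A_{\gamma,\beta}(f)\big)$ and $S_{q,\gamma,\beta}(f)=\G\big(\overline{A_{\gamma,\beta}(f)}\big)$.

\begin{corollary}
Under the assumptions of Theorem \ref{main},
\[
\|G_{q,\gamma,\beta}(f)\|_p+\|S_{q,\gamma,\beta}(f)\|_p\lesssim p^{1/q}\min\big\{\|G_{q,L}(f)\|_p,\ \|S_{q,L}(f)\|_p\big\}.
\]
\end{corollary}

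\begin{proof}
For $\theta\in\mathcal H_{\gamma,\beta}$, the function $y\mapsto\frac12t^{-d}\theta(x/t,y/t)$ is a molecule at $(x,t)$: use the regularity of $\theta$ if $2|y-y'|\le t$, and its size otherwise. By Lemma \ref{dom}, both $A_{\gamma,\beta}(f)$ and $\overline{A_{\gamma,\beta}(f)}$ are $\lesssim T_bu_L$. Now apply \eqref{Tbound}.
\end{proof}

The bound by $\|S_{q,L}(f)\|_p$ is contained in \cite[Theorem 4.1]{HXZ}. The bound by $\|G_{q,L}(f)\|_p$ is stated in \cite[Remark 4.2]{HXZ} with the larger factor $p^{2/q}$.

\end{document}
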